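# A Complexity Dichotomy for Robust Mediated Equilibria in Ordinal Games

Claude

*Autonomous unpublished manuscript*

## Abstract

A robust mediated equilibrium remains an equilibrium under all cardinal utilities that fit what is known about the players' preferences. Conitzer (2024) showed that such equilibria can be computed in polynomial time when this knowledge is a partial order, and that the problem is coNP-hard when it is an arbitrary CNF formula of comparisons.

We determine the complexity for every finite language of ordinal constraints, allowing strict comparisons, negation and disjunction. We identify four classes of languages for which equilibria can be computed in polynomial time. For every other language, the problem is coNP-complete, already with two players.

## 1 Introduction

In a mediated equilibrium (Monderer and Tennenholtz 2009), the players hand their actions to a mediator, who punishes any player that declines to do so. Conitzer (2024) observed that this makes randomization useful even when utilities are known only ordinally: one can require that the punishment deter every utility function consistent with the available information. How hard it is to find such a *robust* equilibrium depends on the form that the information takes.

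For example, consider the game in Figure 1. Suppose we know that player 1 weakly prefers $t$ to both $y$ and $z$, and that $x$ is not strictly the worst of $x,y,z$.

| | Left | Right |
|---|---|---|
| Row 1 | $x$ | $t$ |
| Row 2 | $t$ | $x$ |
| Row 3 | $y$ | $z$ |
| Row 4 | $z$ | $y$ |

*Figure 1: A game whose robust equilibrium depends on a disjunctive constraint.*

Every consistent utility function for player 1 has $u(x)+u(t)\ge u(y)+u(z)$. Uniform play on the top two rows is therefore sustained by punishing player 1 with a uniform column and player 2 with a uniform choice of the top two rows. If we retain only the pairwise comparisons that our information entails, namely $t\succeq y$ and $t\succeq z$, this equilibrium disappears. So it is natural to ask which constraints beyond partial orders can be handled efficiently.

**Background on ordinal constraints.** Conitzer (2024) gives polynomial-time algorithms for total and partial orders (his Theorems 2 and 3). He proves coNP-hardness for CNF formulas of weak comparisons (his Theorem 5), by showing that it is hard to decide whether such a formula entails a single comparison. We know of no later results on the languages between these extremes. Gemp et al. (2026) study mixed play with ordinal preferences under a different solution concept.

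Ordinal constraints are known in constraint satisfaction as *temporal* constraints. Nebel and Bürckert (1995) introduced the tractable Ord-Horn class, and Bodirsky and Kára (2010) classified satisfiability for all temporal languages. We use their theorem and their Ramsey-theoretic method. Their classification does not answer our question, since every negation-free formula is satisfied by total indifference.

Related optimization problems have also been classified. Bodirsky, Bonnet, and Semanišinová (2024) treat cost functions that are invariant under increasing bijections, which expected utility is not. Bodirsky, Jonsson, and von Oertzen (2012) treat languages that contain addition, and Jonsson (2000) treats Boolean constraints with signed weights. The closest structural work is Wrona's (2021) analysis of the unary maps that preserve a temporal language.

**Our results.** We define four classes of languages, which we call *tame*, and prove a dichotomy for the four computational problems of Conitzer (2024).

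- For a tame language, all four problems can be solved in polynomial time (Theorem 1).
- For every other language, all four are coNP-complete (Theorem 2).

This extends both the partial-order theorem and the hardness theorem of that paper. It also shows that, unless P = NP, a language is tractable only if its formulas can always be replaced by the comparisons they entail without changing the equilibria. Thus, any language that can produce the effect seen in Figure 1 is intractable. In particular, the single clause pattern $(x\succeq y)\lor(x\succeq z)$ gives coNP-completeness, although entailment is easy for it.

## 2 Definitions and Notation

**Games.** A game has action sets $A_1,\dots,A_n$, a finite outcome set $O$, and an outcome function $o:A\to O$ on $A=\prod_i A_i$. This function is given as a table and need not be onto. Player $i$ has a set $\Theta_i$ of *types*, which are utility functions $u:O\to[0,1]$.

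Following Conitzer (2024), a distribution $p$ on $A$ and distributions $q_{-i}$ on $A_{-i}$ form a *robust equilibrium* if, for all $i$, all $u\in\Theta_i$ and all $a_i'\in A_i$,
$$\sum_{a}p(a)\,u(o(a))\ \ge\ \sum_{a_{-i}}q_{-i}(a_{-i})\,u(o(a_i',a_{-i})).$$
The four problems ask whether there is a robust equilibrium

- at all (EORE);
- with $p(a^*)>0$, for a given profile $a^*$ (SIRE);
- with $p=p^*$, for a given $p^*$ (AARE);
- in which a given linear objective in $p$ reaches a given target (OMIRE).

**Languages.** An *ordinal relation* is a nonempty set $R\subseteq\mathbb Q^k$ in which membership depends only on the weak order of the entries. Equivalently, it is defined by a satisfiable Boolean combination of comparisons. A *language* $\Gamma$ is a finite set of ordinal relations.

A *$\Gamma$-formula* $\varphi$ is a conjunction of constraints $R(o_1,\dots,o_k)$, with $R\in\Gamma$ and outcomes that may repeat. Each $\Theta_i$ is the set of solutions of a $\Gamma$-formula $\varphi_i$. An unsatisfiable formula imposes no incentive constraints, just as if its only type were the indifferent one. Rescaling utilities changes nothing, so we do not keep solutions within $[0,1]$.

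A *level* of a tuple $u$ is the set of all coordinates that take one particular value. To *place* $u$ is to replace its values by other rationals in the same order. A *top set* of $u$ is a set $S$ such that $u_i>u_j$ for all $i\in S$ and $j\notin S$; the empty and full sets count. We write $T(R)$ and $T(\varphi)$ for the families of all top sets of tuples in $R$ and of solutions of $\varphi$. We also put $B(R)=\{S:\mathbf 1_S\in R\}$. A *lattice* is a family of sets closed under union and intersection.

For lotteries $r,s$ over $O$, we write $r\succeq_\varphi s$ if every solution of $\varphi$ gives $r$ at least the expected utility of $s$. On single outcomes, $\succeq_\varphi$ is the preorder of *entailed comparisons*.

**Operations.** A map $f:\mathbb Q^m\to\mathbb Q$ *preserves* $\Gamma$, or is a *polymorphism*, if applying it coordinatewise to $m$ tuples of any $R\in\Gamma$ gives a tuple of $R$. Unary polymorphisms are *endomorphisms*. Polymorphisms are closed under composition and include all increasing bijections.

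We call $\Gamma$ *reversible* if some endomorphism has $e(0)>e(1)$. Otherwise it is *irreversible*, and all its endomorphisms are weakly increasing. The *dual* of a language is obtained by negating all tuples, and the dual of a binary operation $f$ is $-f(-x,-y)$.

The *eight operations* of Bodirsky and Kára are the following four and their duals. Each orders the pairs $(x,y)$ lexicographically by the key shown; its actual values are immaterial.

| Operation | Key |
|---|---|
| min | $\min(x,y)$ |
| mi | $\min(x,y)$, then $0$, $1$ or $2$ according as $x=y$, $x>y$ or $x<y$ |
| mx | $\min(x,y)$, then $1$ if $x=y$ and $0$ otherwise |
| ll | $(0,x,y)$ if $x\le0$, and $(1,y,x)$ if $x>0$ |

**Definition 1.** A language is *threshold-closed* if $T(R)=B(R)$ for all $R\in\Gamma$. It is *tame* if at least one of the following holds.

- **(a) Ord-Horn.** Every $R\in\Gamma$ is defined by a conjunction of clauses, each a disjunction of any number of literals $x\ne y$ and at most one literal $x\ge y$.
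- **(b) Lattice.** $\Gamma$ is threshold-closed, and every $B(R)$ is a lattice.
- **(c) Parity.** $\Gamma$ is threshold-closed, and every $B(R)$ is closed under symmetric difference.
- **(d) Reversible.** $\Gamma$ is reversible and is preserved by one of the eight operations.

Tameness and reversibility are invariant under duality.

**Known results that we use.** A relation is *definable* if it can be obtained from $\Gamma$-constraints and equalities by conjunction and existential quantification.

**Fact 1** (Bodirsky and Nešetřil 2006). An ordinal relation is definable if and only if all polymorphisms of $\Gamma$ preserve it. Hence, for tuples $t_1,\dots,t_m$, the relation
$$\langle t_1,\dots,t_m\rangle=\{f(t_1,\dots,t_m): f\text{ is an $m$-ary polymorphism}\}$$
is definable and contains every $t_j$.

**Fact 2** (Bodirsky and Kára 2010). Satisfiability of $\Gamma$-formulas is in P if $\Gamma$ is preserved by a constant map or by one of the eight operations. Otherwise it is NP-complete.

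**Fact 3** (Schaefer 1978). For a finite set of Boolean relations, satisfiability with the constants $0$ and $1$ is in P if one of the operations $\land$, $\lor$, majority and $x\oplus y\oplus z$ preserves all the relations. Otherwise it is NP-complete.

**Fact 4** (Conitzer 2024, Theorem 3). If every type space is given by a conjunction of weak comparisons between outcomes, then the four problems can be solved, and the equilibria found, in polynomial time.

## 3 Examples and Basic Results

We begin with an example for each tame class.

Class (a) contains weak and strict partial orders, as well as conditional statements such as "if $x\sim y$ then $z\succ t$."

Class (b) contains the language consisting of $x\succeq y$ and $(x\succeq y)\lor(y\succeq z)$. The second relation excludes one strict ranking but no 0/1 tuple.

Class (c) contains the relation "these four outcomes split into two indifferent pairs." Its top sets are the sets of even size.

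Class (d) contains $(x\sim y)\lor(z\succ x\land z\succ y)$. This relation is equivalent to $(y\le x\lor y<z)\land(x\le y\lor x<z)$, so it is preserved by max. It is also preserved by the map that sends negative numbers to $1$, sends $0$ to $0$, and sends $t>0$ to $t+1$, so it is reversible. It is not threshold-closed, because it contains $(0,1,2)$ but not $(0,1,1)$.

Our first lemma generalizes Lemmas 1 and 2 of Conitzer (2024).

**Lemma 1.** *We have $r\succeq_\varphi s$ if and only if $r(S)\ge s(S)$ for all $S\in T(\varphi)$.*

*Proof.* A solution is a constant plus a nonnegative combination of the indicators of its top sets, which gives the "if" direction. Conversely, if $S$ is a top set of a solution $u$, then $\mathbf 1_S+\varepsilon u$ is ordered like $u$ for every $\varepsilon>0$. Let $\varepsilon\to0$. ∎

**Lemma 2.** *If $\varphi$ is satisfiable and $T(\varphi)$ is a lattice, then $T(\varphi)$ consists exactly of the sets that are upward closed under the entailed comparisons.*

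*Proof.* Top sets are clearly upward closed. For an outcome $x$, the intersection of all members of $T(\varphi)$ that contain $x$ is $\{y:y\succeq_\varphi x\}$. Every nonempty upward closed set is a union of such sets. ∎

**Lemma 3.** *If $\Gamma$ is reversible, then $r\succeq_\varphi s$ implies $s\succeq_\varphi r$.*

*Proof.* Let $\delta=s-r$. Then $\delta(O)=0$, and $\delta(S)\le0$ for all $S\in T(\varphi)$. We show that $\delta$ vanishes on $T(\varphi)$.

Take an endomorphism with $e(0)>e(1)$. Call $t$ *high* if $e(t)>e(1)$ and *low* otherwise, so that $0$ is high and $1$ is low. Choose labels $\lambda,\mu,\rho\in\{\text{high},\text{low}\}$ that occur infinitely often in $(-\infty,0)$, $(0,1)$ and $(1,\infty)$, respectively.

Suppose $\lambda$ and $\mu$ are both low. Given a level $L$ of a solution, place $L$ at $0$ and the other levels at low points. Applying $e$ shows that $L\in T(\varphi)$. So $\delta(L)\le0$ for every level of the solution. These numbers sum to zero, so they all vanish.

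Suppose $\mu$ and $\rho$ are both high. Placing $L$ at $1$ and the other levels at high points shows that $O\setminus L\in T(\varphi)$. So $\delta(L)\ge0$ for every level, and again these numbers all vanish.

In the remaining cases, an infinite set of high points lies below an infinite set of low points. Then $T(\varphi)$ is closed under complementation, and the claim follows. ∎

**Proposition 1.** *The four problems are in coNP whenever the type spaces are given by Boolean combinations of comparisons.*

*Proof.* By Lemma 1, the incentive constraints define finitely many half-spaces in the variables $p,(q_{-i})_i$, one for each player, deviation and top set. Each problem asks whether their intersection meets a convex set $C$. This set expresses that the variables are distributions satisfying the problem's extra requirement.

Let $d$ be the number of variables. If the answer is no, then by Helly's theorem some $d+1$ or fewer of the half-spaces already have no common point in $C$. A certificate lists them, giving for each a satisfying weak order with the relevant top set. Linear programming verifies the certificate; for SIRE, we maximize $p(a^*)$. ∎

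## 4 Tame Languages

In this section, we show that a formula in a tame language can be replaced by its entailed comparisons, and that these can be found efficiently.

**Lemma 4.** *Suppose one of the eight operations preserves $\Gamma$. Then the entailed comparisons of a $\Gamma$-formula $\varphi$ can be computed in polynomial time. Moreover, $T(\varphi)$ is closed under intersection if the operation is min, mi, mx or ll, and under union if it is one of their duals.*

*Proof.* All eight operations preserve $<$. By Fact 2, we can therefore test $\varphi\land(x<y)$ for satisfiability for each pair $x,y$.

Each of min, mi, mx and ll takes larger values on $\{x>0,\ y>0\}$ than anywhere else. Given two solutions with top sets $S$ and $S'$, place them so that they are positive exactly on these sets. Applying the operation gives a solution with top set $S\cap S'$. The dual case is symmetric. ∎

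**Lemma 5.** *Let $\Gamma$ be tame and let $\varphi$ be a $\Gamma$-formula. The conjunction $\psi$ of all comparisons entailed by $\varphi$ can be computed in polynomial time, and $\succeq_\varphi$ and $\succeq_\psi$ agree on all lotteries.*

*Proof.* We first compute $\psi$. An injective binary operation that is weakly increasing in each argument preserves every Ord-Horn clause. Indeed, if either input satisfies one of the clause's disequalities, so does the output. Otherwise both inputs satisfy its inequality, and so does the output. Both ll and its dual are operations of this kind. Hence Lemma 4 computes $\psi$ in classes (a) and (d).

In classes (b) and (c), $T(\varphi)$ is the solution set of the Boolean system obtained by replacing each $R$ with $B(R)$. The comparison $x\succeq_\varphi y$ fails exactly when this system has a solution with $x=0$ and $y=1$. Fact 3 decides this in polynomial time.

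We now compare the two relations. If $\varphi$ is unsatisfiable, both hold for all pairs of lotteries, so assume it is satisfiable. In classes (a) and (b), $T(\varphi)$ is a lattice. Thus $T(\varphi)=T(\psi)$ by Lemma 2, and Lemma 1 finishes the proof.

Consider classes (c) and (d). Clearly $r\succeq_\psi s$ implies $r\succeq_\varphi s$. Suppose $r\succeq_\varphi s$, and put $\delta=s-r$. Then $\delta$ vanishes on $T(\varphi)$. In class (d) this follows from Lemma 3, and in class (c) it holds because $T(\varphi)$ is closed under complementation.

The family $T(\varphi)$ is a monoid under symmetric difference, intersection or union. For $x\in O$, define, respectively,
$$\chi_x(S)=(-1)^{[x\in S]},\qquad \chi_x(S)=[x\in S],\qquad\text{or}\qquad \chi_x(S)=[x\notin S].$$
Each $\chi_x$ is multiplicative and sends the identity to $1$, and $\sum_x\delta(x)\chi_x=0$.

Distinct functions of this kind are linearly independent, by the Dedekind–Artin argument. Take a shortest nontrivial relation $\sum_j c_j\chi_j=0$, which must have at least two terms. Choose $S$ with $\chi_1(S)\ne\chi_2(S)$. Then $\sum_j c_j(\chi_j(S)-\chi_1(S))\chi_j=0$ is a shorter nontrivial relation, a contradiction.

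Finally, $\chi_x=\chi_y$ exactly when $\varphi$ entails $x\sim y$. So $\delta$ sums to zero on each class of entailed indifference, which gives $r\succeq_\psi s$. ∎

Every incentive constraint compares two lotteries. Lemma 5 and Fact 4 therefore give the following.

**Theorem 1.** *If $\Gamma$ is tame, then replacing each player's formula by its entailed comparisons leaves the set of robust equilibria unchanged. EORE, SIRE, AARE and OMIRE can be solved in polynomial time, and an equilibrium can be found when the answer is yes.*

## 5 From Lotteries to Games

All our hardness proofs go through the following problem.

**GAIN$(\Gamma)$:** Given a $\Gamma$-formula $\varphi$ and two lists of outcomes $c_1,\dots,c_N$ and $d_1,\dots,d_N$ with $N\ge1$, is there a solution $u$ with $\sum_j u(d_j)>\sum_j u(c_j)$?

Let $r$ and $s$ be the lotteries that draw a uniformly random entry of the first and second list, respectively. The answer is no exactly when $r\succeq_\varphi s$.

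Exchanging the lists shows that a language and its dual give equivalent problems. Instances may also use any fixed finite set of definable relations. To eliminate these, substitute their definitions, introduce fresh outcomes for the quantified variables, and merge outcomes that are equated.

If $\Gamma$ is irreversible, the definable relation $\langle(0,1)\rangle$ is either $<$ or $\le$. We denote it by $\lhd$. Thus $x<y$ implies $x\lhd y$, which implies $x\le y$.

**Lemma 6.** *If GAIN$(\Gamma)$ is NP-hard, then the four problems are coNP-hard for two-player games in which player 1's type space is given by a $\Gamma$-formula. This holds whatever player 2's type space is.*

*Proof.* We first arrange that every lottery $\pi$ on the listed outcomes satisfies
$$\pi\succeq_\varphi r\ \text{ and }\ \pi\succeq_\varphi s\quad\Longrightarrow\quad r\succeq_\varphi s.\tag{1}$$
If $\Gamma$ is reversible, this already holds by Lemma 3.

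Otherwise, replace each list entry $c_j$ by a fresh outcome $\hat c_j$, and add the constraint $c_j\lhd\hat c_j$. The answer is unchanged, since $\hat c_j$ is never below $c_j$ and can be arbitrarily close to it. If the formula is unsatisfiable, (1) is trivial. If it is satisfiable, then for each $j$ some solution puts $\hat c_j$ above every other listed outcome. By Lemma 1, $\pi\succeq_\varphi r$ then forces $\pi(\hat c_j)\ge1/N$ for all $j$. So $\pi=r$, and (1) holds.

We rename the first list $c_1,\dots,c_N$ and take indices modulo $N$. The game has $N$ columns, $N$ rows $(c,i)$, and $N$ rows $(d,i)$. In column $j$, these rows give the outcomes $c_{i+j}$ and $d_{i+j}$. Player 1's formula is $\varphi$.

Suppose $r\succeq_\varphi s$. Let $p^*$ be uniform on all profiles in the $c$-rows. Punish player 1 with a uniform column and player 2 with a uniform $c$-row. The on-path lottery is $r$, a deviation by player 1 gives $r$ or $s$, and a deviation by player 2 gives $r$. This is a robust equilibrium.

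Conversely, let $\pi$ be the on-path lottery of any robust equilibrium. Against any punishment, a uniform $c$-row gives $r$ and a uniform $d$-row gives $s$. Averaging player 1's constraints gives $\pi\succeq_\varphi r$ and $\pi\succeq_\varphi s$. So $r\succeq_\varphi s$ by (1).

Thus either $p^*$ is attainable or there is no robust equilibrium, according as the answer to GAIN is no or yes. This proves all four claims: for SIRE take any profile in a $c$-row, and for OMIRE take target $0$. ∎

Hardness persists if every outcome must occur in the table. Add a column that copies the first column. Then, for each outcome $x$, add a row that has $x$ in the new column and copies row $(c,1)$ elsewhere. Give player 2 the empty formula. Player 2's constraint for the first column now forces $\pi$ to be supported on the listed outcomes, and the rest of the proof is unchanged.

## 6 Reducing Tuples to Two Values

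Call $\Gamma$ *binarizable* if, for every finite $X\subset\mathbb Q$ and all distinct $x,x'\in X$, some endomorphism takes exactly two values on $X$ and gives $x$ and $x'$ different values.

In a binarizable language, every relation contains the constant tuples. Any nonconstant tuple can be reduced to two values, and a noninjective endomorphism can then merge these.

The next lemma describes all other languages. It is a variant of Wrona's (2021) analysis of unary operations, in which the map $\max(t,0)$ is called ci. We also need property (2), and we give a direct proof of the whole statement.

**Lemma 7.** *Suppose $\Gamma$ is not binarizable. After possibly passing to the dual, one of the following holds.*

*(i) Every endomorphism is constant or injective.*

*(ii) The map $t\mapsto\max(t,0)$ is an endomorphism, and for every endomorphism $e$ and all $t_1<t_2<t_3$,*
$$e(t_1)\ne e(t_2)\quad\Longrightarrow\quad e(t_3)>\max\{e(t_1),e(t_2)\}.\tag{2}$$

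*Proof.* An *obstruction* is a finite set $X$ with a marked pair for which binarizability fails. Fix one of minimum size $k$; clearly $k\ge3$. It remains an obstruction however it is placed. If an endomorphism separates the marked pair, the image is again an obstruction. By minimality, that endomorphism is then injective on $X$.

Suppose (i) fails, and let $h$ be an endomorphism that is neither constant nor injective.

First, $h$ has an infinite fiber. Otherwise, $h$ takes infinitely many values on every open interval. Place some pair of $X$ other than the marked pair at two points where $h$ agrees. Place the remaining points one at a time so that they receive new values. Then $h$ separates the marked pair without being injective on $X$, a contradiction.

Let $U=h^{-1}(\gamma)$ be an infinite fiber. Its complement is nonempty and must also be infinite. Otherwise, we could place one marked point outside $U$ and all other points in $U$, giving the same contradiction.

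By Ramsey's theorem, the complement contains an infinite set $V$ on which $h$ is constant or strictly monotone, with all its values on one side of $\gamma$. Compare the medians of $2m$ points of $U$ and $2m$ points of $V$. This gives $m$ points of one set lying entirely below $m$ points of the other. One of the two orientations works for all $m$. Passing to the dual if necessary, assume that $U$ supplies the lower points.

Given a tuple with top set $S$, a *step* places the entries outside $S$ in $U$, places the entries in $S$ in $V$, and applies $h$. Write $\bar S$ for the complement of $S$.

If $h$ is constant on $V$, one step leaves just the two levels $S$ and $\bar S$. If $h$ is below $\gamma$ on $V$, one step makes $\bar S$ the highest level. A second step, with top set $\bar S$, then leaves just these two levels. Both cases are impossible, as we see by taking $X$ with a top set that separates the marked pair.

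So $h$ is strictly monotone on $V$, with values above $\gamma$. Two steps with the same $S$ merge $\bar S$ into a lowest level and retain the order on $S$. Hence $\max(t,0)$ is an endomorphism.

It follows that in every obstruction of size $k$, the marked points are the two lowest. Otherwise we could merge the two lowest points while keeping the marked pair apart.

Finally, suppose $e(t_1)\ne e(t_2)$, and place $X$ with its three lowest points at $t_1,t_2,t_3$. Its image under $e$ is an obstruction of size $k$. The marked points of the image are therefore its two lowest, which is (2). ∎

## 7 Irreversible Languages

We first show that any failure of the lattice property causes hardness. The gadget adapts a familiar construction from weighted Boolean constraint satisfaction (cf. Jonsson 2000). Here we must also arrange that the intended top set is realized by an actual solution.

**Lemma 8.** *If $\Gamma$ is irreversible and $T(R)$ is not a lattice for some definable $R$, then GAIN$(\Gamma)$ is NP-hard.*

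*Proof.* By duality, assume that $S_1,S_2\in T(R)$ and $S_1\cap S_2\notin T(R)$. Let $k$ be the arity of $R$. We reduce from Vertex Cover, with a nonempty graph $(V,E)$ and a bound $K\le|V|$.

Create outcomes $\bot$ and $\top$, and an outcome $z_v$ for each vertex. For each edge $e=vv'$, with its endpoints in a fixed order, create outcomes $x^e_1,\dots,x^e_k$. Impose the following constraints:

- $R(x^e_1,\dots,x^e_k)$ for each edge $e$;
- $x^e_i\lhd z_v$ for $i\in S_1\setminus S_2$, and $x^e_i\lhd z_{v'}$ for $i\in S_2\setminus S_1$;
- $\bot\lhd y\lhd\top$ for every outcome $y$ other than $\bot$ and $\top$.

Define integer weights by $\delta(z_v)=-1$ and
$$\delta(x_i^e)=\begin{cases}K+1&\text{if } i\in S_1\cap S_2,\\ -(K+1)&\text{if } i\notin S_1\cup S_2,\\ 0&\text{otherwise,}\end{cases}
\qquad \delta(\top)=(K+1)\bigl(1-|E|\,|S_1\cap S_2|\bigr).$$
Choose $\delta(\bot)$ so that the weights sum to zero. Put each outcome $y$ in the first list $-\delta(y)$ times if its weight is negative, and in the second list $\delta(y)$ times if its weight is positive. The lists have the same polynomial length. By Lemma 1, the answer is yes exactly when some top set has positive weight.

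A top set $S$ that is neither empty nor full contains $\top$ and omits $\bot$. Call $x_i^e$ *misplaced* if it has positive weight and lies outside $S$, or has negative weight and lies in $S$. Then
$$\delta(S)=K+1-|\{v:z_v\in S\}|-(K+1)\cdot\#\{\text{misplaced outcomes}\}.$$

If $\delta(S)>0$, nothing is misplaced and at most $K$ vertices have $z_v\in S$. These vertices form a cover. Otherwise, on an uncovered edge, $S$ would induce the top set $S_1\cap S_2$ of a tuple in $R$.

Conversely, take a cover of size at most $K$. For each edge $vv'$, choose a tuple of $R$ with top set $S_1$ if $v$ is in the cover, and with top set $S_2$ otherwise. Place that top set in $(2,3)$ and the remaining entries in $(0,1)$. Set $z_v=4$ for vertices in the cover and $z_v=3/2$ for the others, with $\bot=-1$ and $\top=5$. All constraints hold, and the outcomes above $2$ form a top set of positive weight. ∎

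The next lemma is the main structural step. Its use of the product Ramsey theorem follows Bodirsky and Kára (2010). A related characterization of Ord-Horn languages, by ll and its dual, is due to Wrona (2012).

**Lemma 9.** *Suppose $\Gamma$ is irreversible and not binarizable, and $T(R)$ is a lattice for every definable $R$. Then $\Gamma$ is Ord-Horn.*

*Proof.* By duality, we may assume alternative (i) or (ii) of Lemma 7. In alternative (i), irreversibility makes every nonconstant endomorphism strictly increasing. So (2) holds under both alternatives.

Write $(x,y)\ll(x',y')$ if $x<x'$ and $y<y'$. The values of a binary polymorphism $f$ along a finite $\ll$-chain are values of an endomorphism at increasing arguments. Indeed, we can take $t\mapsto f(\alpha(t),\beta(t))$ for suitable increasing bijections $\alpha$ and $\beta$.

*Step 1: one argument dominates.* Fix $k\ge1$. Let $P\subset\mathbb Q$ be a sufficiently large finite set, and let $H$ be strictly increasing with respect to $\ll$ on $P\times P$. We claim that, after possibly exchanging the arguments of $H$, there are $k$-element sets $X,Y\subseteq P$ such that
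$$H(x,y)<H(x',y')\quad\text{for all }x<x'\text{ in }X\text{ and all }y,y'\in Y.\tag{3}$$

By the product Ramsey theorem (Graham, Rothschild, and Spencer 1990), there are sets $X_0,Y_0$ of size $2k+1$ on which the comparison of $H(x,y')$ with $H(x',y)$ has the same result for all $x<x'$ and $y<y'$. This result cannot be equality. If it were, increasing triples would give $H(x_1,y_2)=H(x_3,y_1)=H(x_2,y_3)$, although $(x_1,y_2)\ll(x_2,y_3)$. After possibly exchanging the arguments, we therefore have $H(x,y')<H(x',y)$.

Let $X$ consist of $k$ pairwise nonadjacent elements of $X_0$. Let $Y$ consist of $k$ elements of $Y_0$ other than its minimum $y_0$. For $x<x'$ in $X$, choose $x''\in X_0$ between them. Then $H(x,y)<H(x'',y_0)<H(x',y')$ for all $y,y'\in Y$, proving (3).

*Step 2: splitting a tuple.* Let $R$ be definable and of arity $k$, let $u\in R$, and let $S\in T(R)$. We claim that some $w\in R$ has top set $S$ and satisfies
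$$u_i<u_j\ \Longrightarrow\ w_i<w_j\qquad\text{whenever }i,j\in S\text{ or }i,j\notin S.\tag{4}$$

Let $Z=\{-M,\dots,M\}$, with $M$ large. Apply Fact 1 to the two coordinate maps on $Z\times Z$, viewed as tuples. The resulting definable relation has $\{x>0\}$ and $\{y>0\}$ among its top sets. By the lattice hypothesis, there are binary polymorphisms $F$ and $G$ whose restrictions to $Z\times Z$ have the top sets
$$\{x>0\text{ and }y>0\}\qquad\text{and}\qquad\{x>0\text{ or }y>0\},$$
respectively. Both conditions are unaffected by exchanging the arguments.

If $(x,y)\ll(x',y')$ in the positive quadrant of the grid, then $F(0,0)<F(x,y)$, and (2) gives $F(x,y)<F(x',y')$. So Step 1 supplies sets $X,Y\subseteq\{1,\dots,M\}$ on which $F$ satisfies (3).

Take $v\in R$ with top set $S$. Place $u$ in $X$. Place $v$ with its entries in $S$ lying in $Y$ and its other entries in $\{-M,\dots,0\}$. Then $v'=F(u,v)\in R$ has top set $S$ and retains every strict comparison of $u$ within $S$. It remains to obtain the comparisons outside $S$ as well.

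Under alternative (i), $G$ is strictly increasing with respect to $\ll$ on the interior of the grid. This is because any two comparable interior points lie on a chain from $(-M,-M)$ to $(M,M)$, on which $G$ is not constant. Step 1 supplies $X',Y'\subseteq\{-M+1,\dots,0\}$ on which $G$ satisfies (3).

Place $u$ in $X'$. Place $v'$ with its entries outside $S$ in $Y'$ and its entries in $S$ in $\{1,\dots,M-1\}$. Then $w=G(u,v')$ has top set $S$. Outside $S$, (4) follows from (3). Inside $S$, it holds because $u_i<u_j$ implies $(u_i,v'_i)\ll(u_j,v'_j)$.

Under alternative (ii), use $\max(t,0)$ to merge the entries of $v'$ outside $S$ into one lowest level, and call the result $v''$. This endomorphism also shows that every relation contains the constant tuples. So constant maps are endomorphisms, and hence so is $y\mapsto F(x,y)$ for each $x$. For $x\in X$ and $y<y'$ in $Y$, we have $F(x,0)<F(x,y)$, and (2) gives $F(x,y)<F(x,y')$.

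Together with (3), this says that $F$ orders $X\times Y$ lexicographically. Place $v''$ in $X$ and $u$ in $Y$. Then $w=F(v'',u)$ has top set $S$ and satisfies (4).

*Step 3: generic tuples.* Call a tuple $t$ *generic* for a definable relation $R$ if it satisfies all comparisons entailed by $R$ and has $t_i=t_j$ only when $R$ entails this equality. We claim that every generic tuple belongs to $R$.

By Lemma 2, all top sets of $t$ belong to $T(R)$. Start from any tuple of $R$ and apply Step 2 with each of these sets in turn. The sets are nested, so (4) ensures that each remains a top set during later applications. The final tuple satisfies all strict comparisons of $t$. It also satisfies all equalities of $t$, because $R$ entails them. So it is ordered like $t$, and $t\in R$.

*Step 4: clauses.* Let $R\in\Gamma$ and $t\notin R$. Let $C$ be the disjunction of the literals $x_i\ne x_j$ over all $i\ne j$ with $t_i=t_j$. Let $R'$ consist of the tuples of $R$ that falsify $C$.

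If $R'$ is empty, then $C$ holds throughout $R$ and fails at $t$. Otherwise $R'$ is a definable ordinal relation that entails every equality of $t$. Since $t\notin R'$, Step 3 shows that $t$ violates some comparison $x_i\ge x_j$ entailed by $R'$. Then $C\lor(x_i\ge x_j)$ holds throughout $R$ and fails at $t$.

Taking one such clause for each excluded weak order gives an Ord-Horn definition of $R$. ∎

**Proposition 2.** *If $\Gamma$ is irreversible and not tame, then GAIN$(\Gamma)$ is NP-hard.*

*Proof.* By Lemma 8, it suffices to rule out that $T(R)$ is a lattice for all definable $R$. Suppose it is. Since $\Gamma$ is not Ord-Horn, Lemma 9 shows that it is binarizable.

Let $S$ be a nonempty proper top set of $u\in R\in\Gamma$. Take an endomorphism that has two values on the entries of $u$ and separates the adjacent levels on the two sides of $S$. It is weakly increasing, so it turns $u$ into a tuple ordered like $\mathbf 1_S$. The constant tuples also belong to $R$. Thus $\Gamma$ is threshold-closed and lies in class (b), a contradiction. ∎

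## 8 Reversible Languages

For a reversible language, Lemma 3 shows that some solution has $u(z_0)\ne u(z_1)$ exactly when some solution has $u(z_0)<u(z_1)$. The latter is an instance of GAIN with $N=1$. So it suffices to prove that it is hard to decide whether two given outcomes can receive different utilities.

**Lemma 10.** *If $\Gamma$ is reversible and binarizable, then either it lies in class (c) or GAIN$(\Gamma)$ is NP-hard.*

*Proof.* Every $B(R)$ contains the empty and full sets. By reversibility, it is closed under complementation.

First suppose that every $B(R)$ is closed under symmetric difference. We show that $\Gamma$ is threshold-closed. Let $u\in R$ have $m$ levels and a nonempty proper top set $S$. Take an endomorphism that has two values on $\{-2m,\dots,2m+1\}$ and separates $0$ from $1$. It is constant on some $m$ of the points below $0$, and on some $m$ of the points above $1$.

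If these two constants differ, place $S$ on the upper points and the rest of $u$ on the lower points. This gives $S\in B(R)$. If they agree, then one of $0$ and $1$ receives the other value. Placing any one level at that point, and the other levels on the chosen points, shows that this level belongs to $B(R)$. As $S$ is a disjoint union of levels, again $S\in B(R)$. So $\Gamma$ lies in class (c).

Now suppose that some $B(R)$ is not closed under symmetric difference. Given the empty set and complementation, closure under any of the four operations in Fact 3 would imply closure under symmetric difference. Hence satisfiability with constants over the relations $B(R)$ is NP-hard.

Given an instance of that problem, replace each $B(R)$ by $R$, and replace the constants $0$ and $1$ by fresh outcomes $z_0$ and $z_1$. A Boolean solution gives a solution that separates $z_0$ from $z_1$. Conversely, binarizability turns any separating solution into a separating 0/1 solution. After complementing if necessary, it has $z_0=0$ and $z_1=1$. ∎

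**Lemma 11.** *If $\Gamma$ is reversible and not binarizable, then either it lies in class (d) or GAIN$(\Gamma)$ is NP-hard.*

*Proof.* Suppose none of the eight operations preserves $\Gamma$. By Fact 2, satisfiability is NP-hard for both $\Gamma\cup\{\ne\}$ and $\Gamma\cup\{<\}$. By duality, we may assume one of the alternatives of Lemma 7. We use two fresh outcomes $z_0,z_1$ to simulate all occurrences of $\ne$ or of $<$.

Under alternative (ii), let $W=\langle(0,1,2,3)\rangle$. Two applications of (2) show that if a tuple of $W$ has distinct first and second entries, then its third entry is smaller than its fourth. In a $(\Gamma\cup\{<\})$-formula, replace every constraint $x<y$ by $W(z_0,z_1,x,y)$.

Any solution of the new formula that separates $z_0$ from $z_1$ satisfies the original formula. Conversely, any solution of the original formula extends to such a solution, by placing $z_0<z_1$ below all other outcomes.

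Under alternative (i), let $D=\langle(0,1,2,3),(1,0,2,3)\rangle$. We claim that if a tuple of $D$ has equal first and second entries, then its last two entries are equal too. In other words, every binary polymorphism $f$ with $f(0,1)=f(1,0)$ has $f(2,2)=f(3,3)$.

Take an endomorphism with $e(0)>e(1)$; by (i), it is injective. Let $J$ be $(-\infty,0)$, $(0,1)$ or $(1,\infty)$, according as $e(2)$ lies below, between or above $e(1)$ and $e(0)$. For any $x>1$ and $y\in J$, there are increasing bijections $\alpha,\beta$ such that
$$\alpha(0,1,2)=(0,1,x)\qquad\text{and}\qquad\beta(e(0),e(1),e(2))=(1,0,y).$$
The endomorphism $t\mapsto f(\alpha(t),\beta(e(t)))$ has equal values at $0$ and $1$, so it is constant. Hence $f(x,y)=f(0,1)$ throughout $(1,\infty)\times J$.

Choose $1<x_1<x_2<2$, and choose $y_1<y_2<2$ in $J$. The points $(x_1,y_1),(x_2,y_2),(2,2),(3,3)$ increase in both coordinates. So the values of $f$ at these points are values of a single endomorphism at distinct arguments. The first two values agree, so that endomorphism is constant. This proves the claim.

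Now, in a $(\Gamma\cup\{\ne\})$-formula, replace every constraint $x\ne y$ by $D(x,y,z_0,z_1)$. By the claim, any solution that separates $z_0$ from $z_1$ satisfies the original formula. Conversely, any solution of the original formula extends to such a solution, by placing $z_0<z_1$ above all other outcomes. ∎

## 9 The Dichotomy

Proposition 2 and Lemmas 10 and 11 show that GAIN is NP-hard for every language that is not tame. Lemma 6 and Proposition 1 now give the counterpart of Theorem 1.

**Theorem 2.** *If $\Gamma$ is not tame, then EORE, SIRE, AARE and OMIRE are coNP-complete for type spaces given by $\Gamma$-formulas. Hardness holds already with two players, whatever player 2's type space is.*

For the preference-CNF formulas of Conitzer (2024), the boundary can be read directly from the clauses.

**Corollary 1.** *Let $\Gamma$ be a finite set of clause patterns, each a disjunction of weak comparisons. Suppose every pattern either is a single comparison or has a variable that occurs both as a left-hand side and as a right-hand side. Then the four problems are in P. Otherwise they are coNP-complete.*

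*Proof.* Weakly increasing maps preserve such clauses, so $\Gamma$ is threshold-closed. Let $P$ and $Q$ be the sets of left-hand and right-hand variables of a pattern $R$. A tuple $\mathbf 1_S$ violates $R$ exactly when $S$ contains $Q$ and misses $P$.

If $P$ and $Q$ intersect, then $B(R)$ contains all sets. If $R$ is a single comparison, then $B(R)$ is also a lattice. So the stated condition puts $\Gamma$ in class (b).

Otherwise, some pattern has disjoint $P$ and $Q$ with $|P|+|Q|\ge3$, and $B(R)$ contains every subset of $P\cup Q$ except $Q$. The set $Q$ is a union of two proper subsets if $|Q|\ge2$, and an intersection of two proper supersets if $|P|\ge2$. So $T(R)=B(R)$ is not a lattice, which excludes classes (a) and (b). It contains $P$ but not its complement $Q$, which excludes classes (c) and (d). ∎

Thus $(x\succeq y)\lor(y\succeq z)$ is tractable, whereas $(x\succeq y)\lor(x\succeq z)$ is coNP-complete. For the latter pattern, $B(R)$ is the Horn clause $y\land z\to x$, so entailed comparisons can still be computed in polynomial time. Its hardness comes from comparing lotteries.

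## 10 Future Research

Our classification concerns constraints on the order of pure outcomes. Conitzer (2024) also gives a polynomial-time algorithm for conjunctions of comparisons between lotteries. Those constraints are not ordinal in our sense, and their Boolean combinations remain to be classified.

When a language's relations do not all contain the constant tuples, our reductions may produce unsatisfiable formulas. We have not classified the variant in which satisfiability is promised. For negation-free languages, including those of Corollary 1, this distinction does not arise.

Finally, in repeated games with persistent types and observable actions, punishments can adapt to the deviator's behavior. The incentive constraints then have a different form, and it would be interesting to know which languages remain tractable.
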